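\documentclass[preprint,nofootinbib,amsmath,amssymb,prd]{revtex4}

\newcommand{\as}{\alpha_s}
\newcommand{\ab}{\bar\alpha_s}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Constraints on color-octet fermions from the pair threshold
in dijet mass spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A color-octet Majorana fermion (gluino) of mass $m$ makes the QCD dijet
cross section singular near dijet mass $2m$, without any decay of the
fermion taking place. We derive the leading singular terms, including all
$S$-wave bound states and the interference of the Coulomb-resummed gluino
loop with ordinary parton scattering. An analytic model of the experimental
fit converts them into an equivalent narrow-resonance cross section. It is
almost four times that of the gluinonium ground state, and it exceeds
limits reported by CMS. At the central theoretical prediction, masses from
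300 to 380~GeV are excluded at 95\% confidence level (to 365~GeV by the
8~TeV data alone). This extends the lower limits of 15--25~GeV from a global
parton distribution analysis and of about 300~GeV from the running of $\as$
at the LHC. As in the latter studies, jets from the decay of gluino pairs are
neglected. The gluino width is assumed to be below about 0.1~MeV.
\end{abstract}

\maketitle

\section{Introduction}

Direct searches for color-octet fermions, such as the gluino of
supersymmetry, reach masses above a TeV, but each relies on a particular
decay. Limits that follow from the color charge alone are much weaker.
Berger, Guzzi, Lai, Nadolsky, and Olness~\cite{Berger} included a gluino in a
global fit of parton distribution functions (PDFs). They obtained
$m>25$~GeV for $\as(M_Z)=0.118$, and $m>15$~GeV for a free $\as(M_Z)$.
Event shapes at LEP give $m>51$~GeV~\cite{KS}. The strongest limits of this
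kind known to us are about 300~GeV. They come from the running of $\as$ in
the ratio of three-jet to two-jet rates~\cite{Becciolini} and in transverse
energy-energy correlations~\cite{LN} at the LHC.\footnote{This is the 95\%
CL$_s$ limit of Ref.~\cite{LN}. The unmodified $p$-value in that study
reaches $2\sigma$ near 400~GeV, but the standard model itself lies at
$1.3\sigma$.} Both studies neglect the production of real gluinos. Their
limits also depend on the choice of renormalization scale, roughly in
proportion to it~\cite{LN}.

Here we use the physical threshold at dijet mass $2m$ instead. Gluino bound
states have a long history~\cite{early}, as does the proposal to look for
their annihilation into jets~\cite{Chikovani,Kats}. Their production is known
at next-to-leading order (NLO)~\cite{Kauth}. A comparison of the bound-state
rate with LHC dijet limits found no strong constraint~\cite{Davoli}.
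Three other ideas enter our work. Virtual superpartners produce threshold
structure in jet cross sections~\cite{EllisRoss}. A digluon resonance
interferes strongly with the QCD continuum~\cite{Martin}. A resummed threshold
in the diphoton spectrum constrains colored particles that also carry electric
charge~\cite{Chway}.

We add two elements.
\begin{itemize}
\item {\bf The full leading threshold singularity.} We treat bound states and
interference together, in every color channel, and obtain the Fourier
transform of the line shape as a convergent series. At LHC resolution the
gluonic part is close to a delta function plus a logarithm, both positive.
\item {\bf The response of a resonance search.} We calculate how much of this
shape is assigned to the signal in a fit with a floating background. Existing
limits on narrow resonances can then be applied to it.
\end{itemize}

The line shape is derived in Sec.~\ref{sec:shape} and the response of the fit
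in Sec.~\ref{sec:fit}. Section~\ref{sec:data} contains the comparison with CMS
data and the uncertainties, and Sec.~\ref{sec:summary} is a summary. The
appendices give the remaining derivations and intermediate numbers. No
simulation is used, and every number can be reproduced by hand from the quoted
inputs.

We find that $300\le m\le380$~GeV is excluded at 95\% confidence level (C.L.).
Like the limit of Ref.~\cite{LN}, this statement refers to the central
theoretical prediction.

\section{Color-octet fermions in dijet production\label{sec:shape}}

As in Ref.~\cite{Berger}, the gluino is the only light colored particle beyond
the standard model. It affects the dijet mass spectrum in three ways.
\begin{enumerate}
\item Gluino loops change the running of $\as$ and give other corrections
that are analytic near the threshold. A resonance search fits its background
to the data, and we count these terms as part of that background.
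\item Real gluinos are produced and decay. We neglect their contribution to
the fitted signal, as Refs.~\cite{Becciolini,LN} do for their observables.
This is an assumption, discussed in Sec.~\ref{sec:errors}.
\item A slow gluino pair is created and annihilates back into two partons.
This is the effect that we calculate.
\end{enumerate}
The lowest bound states have annihilation widths between 8 and 260~MeV in our
mass range. We take the width of a single gluino to be below about 0.1~MeV,
so that they annihilate before a constituent decays. For the usual three-body
decay, this holds when squarks are heavier than a few times $m$~\cite{Kauth}.

\subsection{Gluon scattering near the threshold}

Two gluons create an $S$-wave pair in the ${}^1S_0$ state, with color
$r={\bf 1},{\bf 8}_S,{\bf 27}$ of dimension $d_r$. The potential at
separation $R$ is $-C_r\ab/R$, with
\begin{equation}
C_r=3,\ \tfrac32,\ -1 ,
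\end{equation}
and $\ab$ is the coupling at the Bohr scale. Let
$x=\ln(\sqrt{\hat s}/2m)$ and $a_r=C_r\ab$. The nonrelativistic Green
function at the origin~\cite{Green} is $G_r=m^2g_r/(4\pi)$, where
\begin{equation}
g_r(x)=-\omega-a_r\left[\ln\omega+\psi\!\left(1-\frac{a_r}{2\omega}\right)\right]
+\mbox{const},\qquad \omega=\sqrt{-2x-i0}.
\label{eq:g}
\end{equation}
The real constant contributes only to the background. For $a_r>0$, the poles
of $g_r$ contribute to $\im g_r$ the amount
\begin{equation}
b_r(x)=\frac{\pi a_r^3}{4}\sum_{n\ge1}\frac1{n^3}\,
\delta\!\left(x+\frac{a_r^2}{8n^2}\right).
\label{eq:b}
\end{equation}
There are no poles in the repulsive channel, so $b_{27}=0$.

The color factor for annihilation is the anticommutator of two adjoint
generators. On symmetric states it has eigenvalue $2C_r$, up to a sign. The
known singlet width~\cite{early,Kauth} therefore fixes all the widths:
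\begin{equation}
\Gamma_{r,n}=\gamma_r|\Psi_{r,n}(0)|^2,\qquad
\gamma_r=\frac{2\pi\as^2C_r^2}{m^2}.
\end{equation}
Summing repeated annihilations gives the partial-wave amplitude
\begin{equation}
f_r=\frac{\gamma_rG_r/2}{1-i\gamma_rG_r/2},
\end{equation}
which has the Breit--Wigner form with width $\Gamma_{r,n}$ at each pole.

The pair couples to the two-gluon state
$(|{++}\rangle-|{--}\rangle)/\sqrt2$. Including tree-level gluon exchange,
the affected helicity amplitudes are
\begin{equation}
{\cal M}_r({\pm\pm}\to{\pm\pm})=\frac{32\pi\as C_r}{\sin^2\theta}+16\pi f_r,
\qquad
|{\cal M}_r({\pm\pm}\to{\mp\mp})|=16\pi|f_r| .
\end{equation}
The tree term is positive for attraction, and $f_r$ is positive just below a
pole.\footnote{As a check, the tree terms at $90^\circ$ give
$\sum_rd_r|{\cal M}_r|^2=3456\,g_s^4$. Multiplying by the helicity factor
$2(\hat s^4+\hat t^4+\hat u^4)/\hat s^4=9/4$ and dividing by 256 gives the
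standard value $243g_s^4/8$.} The CMS cut $|\Delta\eta|<1.3$ corresponds to
$|\cos\theta|<A=\tanh0.65=0.57$. Averaging over the 256 initial states and
including the factor $1/2$ for identical gluons, we obtain
\begin{equation}
\Delta\hat\sigma_{gg}=\frac{\pi A}{8\hat s}\sum_rd_r
\left(|f_r|^2+\kappa_r\re f_r\right),\qquad
\kappa_r=2\as C_r\frac{\mathrm{artanh}\,A}{A}.
\label{eq:sighat}
\end{equation}
The widths are far below the mass resolution. To leading order in $\gamma_r$
we may then replace $|f_r|^2$ by $\as^2C_r^2b_r/4$, and $\re f_r$ by
$\as^2C_r^2\re g_r/4$ with principal values at the poles.

\subsection{Hadronic cross section}

We use the luminosities
\begin{equation}
C_{gg}=\frac{\pi^2}{8}\,g\otimes g,\qquad
C_{q\bar q}=\frac{4\pi^2}{9}\sum_q(q\otimes\bar q+\bar q\otimes q),
\end{equation}
where $\otimes$ is the convolution of PDFs at $\tau=\hat s/s$. Since
$d\tau=2\tau\,dx$, Eq.~(\ref{eq:sighat}) leads to
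\begin{equation}
\frac{d\Delta\sigma}{dx}={\cal N}\left[S_g(x)+
\frac{C_{q\bar q}}{C_{gg}}S_q(x)\right],\qquad
{\cal N}=\frac{9KA\as^2C_{gg}}{2\pi s},
\label{eq:N}
\end{equation}
\begin{equation}
S_g=\sum_rw_r\left(b_r+\kappa_r\re g_r\right),\qquad
w_r=\frac{d_rC_r^2}{9}=1,\ 2,\ 3.
\end{equation}
The factor $K$ represents hard QCD corrections. The singlet ground state alone
gives $KAC_{gg}\Gamma_{1,1}/(2ms)$, which is the usual narrow-width formula.

The term $S_q$ comes from $q\bar q\to q'\bar q'$ through the color-octet
${}^3S_1$ state. It is derived in Appendix~\ref{app:qq}:
\begin{equation}
S_q=0.924\,b_8-0.185\,\re g_8 .
\label{eq:Sq}
\end{equation}
Its interference is destructive, so it must be kept. There is no other
leading singularity, because the transitions ${}^3S_1\leftrightarrow gg$ and
${}^1S_0\leftrightarrow q\bar q$ vanish at tree level.

\section{The threshold as a signal in a resonance fit\label{sec:fit}}

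\subsection{Line shape at finite resolution}

We evaluate the shapes at $m=355$~GeV with $\as(M_Z)=0.118$. Then
$\ab=\as(3\ab m)=0.113$ and $\kappa_r=0.21\,C_r$. The shapes change by about
5\% or less over $300<m<380$~GeV. The singlet ground state lies at
$x_1=-a_1^2/8=-0.01437$, so its mass is
\begin{equation}
M=1.971\,m .
\label{eq:M}
\end{equation}
Set $\xi=x-x_1$, and define $F_{g,q}(k)=\int d\xi\,e^{ik\xi}S_{g,q}$.
These transforms are calculated in Appendix~\ref{app:ft} and listed in
Table~\ref{tab:F}.

\begin{table}[ht]
\begin{tabular}{|c||c|c|c|c||c||c|}
\hline
$k$ & poles & interference & $\re F_g$ & $\im F_g$ & $0.046+0.94/k$ & $\re F_q$\\
\hline\hline
5  & 0.046 & 0.196 & 0.242 & $+0.022$ & 0.234 & $-0.0210$\\
10 & 0.046 & 0.095 & 0.141 & $-0.002$ & 0.140 & $-0.0064$\\
15 & 0.046 & 0.063 & 0.109 & $-0.007$ & 0.109 & $-0.0024$\\
20 & 0.046 & 0.047 & 0.093 & $-0.008$ & 0.093 & $-0.0006$\\
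30 & 0.045 & 0.032 & 0.077 & $-0.007$ & 0.077 & $+0.0010$\\
\hline
\end{tabular}
\caption{Fourier transforms of the line shapes. The second and third columns
add up to $\re F_g$. The singlet ground state contributes 0.031.\label{tab:F}}
\end{table}

Modes much below this range are absorbed by the background fit. Modes above it
are removed by a mass resolution of 10\%. Within the range,
$F_g=0.046+0.94/k$ to about 10\%, imaginary part included. Equivalently,
\begin{equation}
S_g\simeq0.046\,\delta(\xi)-\frac{0.94}{\pi}\ln|\xi|+\mbox{smooth terms}.
\label{eq:deltalog}
\end{equation}

\subsection{Response of the fit\label{sec:response}}

The event counts are very large and the signal is a small fraction of them.
A search at mass $M$ is then a linear least-squares fit. Let $t$ be the signal
template, and $t_\perp$ its component orthogonal to all variations of the
background parameters, in the metric set by the statistical errors. A
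distortion $\Delta$ of the spectrum shifts the fitted cross section by
\begin{equation}
\sigma_{\rm eff}=
\frac{\langle t_\perp,\Delta\rangle}{\langle t_\perp,t\rangle}
\label{eq:lin}
\end{equation}
and leaves its variance unchanged. The fitted value thus has the same
distribution as for a narrow resonance with accepted cross section
$\sigma_{\rm eff}$. The experimental upper limit applies to
$\sigma_{\rm eff}$.

The response to $\delta(\xi)$ is 1. Let $Q$ be the response to
$-\pi^{-1}\ln|\xi|$. We calculate $Q$ in Appendix~\ref{app:fit} for the
following model of the CMS fits. The spectrum per unit $\ln m_{jj}$ falls as
$m_{jj}^{-5}$ above a cut $m_{\min}$. It may be multiplied by a polynomial in
$\ln m_{jj}$ with $p$ free coefficients. The resolution is Gaussian, of width
$\delta=0.10$. The signal position enters through
$z_0\simeq5\ln(M/m_{\min})$. The results are
\begin{equation}
\begin{array}{c|ccc}
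Q & p=3 & p=4 & p=5\\ \hline
z_0=2 & 0.118 & 0.102 & 0.103\\
z_0=3 & 0.123 & 0.127 & 0.114
\end{array}
\label{eq:Qtab}
\end{equation}
The 8~TeV search~\cite{CMS8} has $p=4$ and $m_{\min}=390$~GeV, so $z_0=2.2$
and 2.9 at $M=600$ and 700~GeV. The 13~TeV search~\cite{CMS13} has $p=5$ and
$m_{\min}\simeq490$~GeV, so $z_0=1.8$ and 2.1 at $M=700$ and 750~GeV.
We adopt $Q=0.10$, the low end of Eq.~(\ref{eq:Qtab}).

The real templates also have a radiative tail at low mass. Its effect can be
seen by treating the background fit as a filter that removes modes with
$k<k_0$. Then $Q$ is the mean of $1/k$ over $k>k_0$, with weight
$|\hat t(k)|^2$. Suppose that a fraction $1-\phi$ of the events suffers an
exponentially distributed loss of mean $l$. The weight is multiplied by
$\phi^2+(1-\phi^2)/(1+k^2l^2)$, which decreases with $k$. In this
approximation the tail increases $Q$, and so does a wider core.

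For the smaller quark term we use the value of $\re F_q$ at $k=1/Q$. Quark jets
give a narrower peak, and a fit with the gluon template responds to them with a
weight $\rho>1$. By Eq.~(\ref{eq:lin}) and the Cauchy--Schwarz inequality,
$\rho$ for a narrow peak is at most the ratio of the expected $gg$ and $qq$
limits. This ratio is 3.3 at 750~GeV~\cite{CMS13}. The ratios of observed
limits at 8~TeV are 2.8 and 2.3 at 600 and 700~GeV~\cite{CMS8}. Since the term
is negative, we take the larger value $\rho=3.3$. The result is
\begin{equation}
\sigma_{\rm eff}={\cal N}\left[0.046+0.94\,Q+
\rho\,\frac{C_{q\bar q}}{C_{gg}}\re F_q(1/Q)\right]
={\cal N}\left[0.140-0.021\,\frac{C_{q\bar q}}{C_{gg}}\right].
\label{eq:main}
\end{equation}
The bracket is 0.11--0.12 in our range, against 0.031 for the ground state
alone.

\section{Comparison of theory and data\label{sec:data}}

\subsection{Normalization}

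For MSTW2008 NLO PDFs at $M=\mu_F=750$~GeV, Ref.~\cite{Franceschini} gives
$C_{gg}=174$ and 2137 at $\sqrt s=8$ and 13~TeV. The flavor sums are
$C_{q\bar q}=257$ and 1815. At fixed $\mu_F$ the luminosities depend only on
$M/\sqrt s$, so we interpolate with powers:
\begin{equation}
C_{gg}=174\,y^{-5.166},\qquad
\frac{C_{q\bar q}}{C_{gg}}=1.477\,y^{1.14},\qquad
y=\frac{M/\sqrt s}{0.09375}.
\end{equation}
The two inputs bracket $462\le M\le750$~GeV at 8~TeV and
$750\le M\le1219$~GeV at 13~TeV.

Reference~\cite{Kauth} finds that the NLO correction to production of the
singlet ground state exceeds $+70\%$ for scales equal to $2m$. That calculation
is for 14~TeV and covers our values of $M/\sqrt s$. We evaluate $\as$ at $M$ and
use $K=1.7$ for all terms.

\subsection{Limit on the gluino mass}

Table~\ref{tab:limits} compares Eq.~(\ref{eq:main}) with the observed 95\%
C.L. upper limits $\sigma_{95}$ on the product of cross section, branching
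fraction, and acceptance for narrow $gg$ resonances. The 8~TeV limits
(18.8~fb$^{-1}$) are from Table~1 of Ref.~\cite{CMS8}. The 13~TeV limits
(27~fb$^{-1}$) are from the auxiliary table of the preliminary version of
Ref.~\cite{CMS13}.

\begin{table}[ht]
\begin{tabular}{|c|c||c|c|c|c||c|c|c|}
\hline
$\sqrt s$ [TeV] & $M$ [GeV] & $\as(M)$ & $C_{gg}$ & $C_{q\bar q}/C_{gg}$ &
${\cal N}$ [pb] & $\sigma_{\rm eff}$ [pb] & $\sigma_{95}$ [pb] &
$\sigma_{\rm eff}/\sigma_{95}$\\
\hline\hline
8 & 500 & 0.0952 & 1413 & 0.93 & 108 & (13.0) & 11 & (1.18)\\
8 & 600 & 0.0933 & 551 & 1.15 & 40.5 & 4.69 & 3.7 & {\bf 1.27}\\
8 & 700 & 0.0918 & 249 & 1.37 & 17.7 & 1.97 & 1.5 & {\bf 1.31}\\
8 & 800 & 0.0905 & $125^*$ & 1.59 & 8.6 & 0.92 & 2.1 & 0.44\\
\hline
13 & 700 & 0.0918 & $3052^*$ & 0.79 & 82.2 & 10.1 & 6.14 & {\bf 1.65}\\
13 & 750 & 0.0911 & 2137 & 0.85 & 56.7 & 6.92 & 5.50 & {\bf 1.26}\\
13 & 800 & 0.0905 & 1531 & 0.91 & 40.1 & 4.84 & 10.2 & 0.47\\
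\hline
\end{tabular}
\caption{Predicted signals and CMS limits. A ratio above 1 means exclusion.
Asterisks mark short extrapolations of the luminosity. The 500~GeV point lies
closer to $m_{\min}$ than the range of Eq.~(\ref{eq:Qtab}), and it is used only
to show the trend below 600~GeV.\label{tab:limits}}
\end{table}

The points $M=600$, 700, and 750~GeV are excluded. By Eq.~(\ref{eq:M}) they
correspond to $m=304$, 355, and 380~GeV. The middle point is excluded by each
of the two independent data sets. We interpolate between tabulated masses, as
CMS does for its benchmark models. The ratio varies slowly below 600~GeV, so
the exclusion continues to $M=591$~GeV, or $m=300$~GeV. Together with the
published exclusion of lighter gluinos~\cite{Berger,KS,Becciolini,LN}, which
we have not rederived, this gives
\begin{equation}
m>380~\mbox{GeV}\qquad(95\%~\mbox{C.L.}).
\label{eq:limit}
\end{equation}
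With the 8~TeV data alone, logarithmic interpolation of the ratio puts the
crossing at $M=723$~GeV, which gives $m>365$~GeV. Higher orders increase the
binding energy~\cite{Kauth} and would raise the corresponding pole masses by
about 1\%.

\subsection{Uncertainties and scope\label{sec:errors}}

{\bf Fit model.} The value of $Q$ comes from a model of the fit, not from the
CMS likelihood. The observed 13~TeV limits oscillate about the expected ones
with $k\simeq17$, faster than is typical in that model. We therefore also
consider $Q=0.05$, half of the calculated value. The four bold ratios become
1.0, 1.07, 1.22, and 0.94. The exclusion then still reaches $m=355$~GeV, and it
is marginal at 304~GeV.

{\bf Signal rate.} The NLO corrections to the interference terms have not been
calculated, and applying the singlet $K$ factor to all terms is an
approximation. We estimate 20\% for this, 20\% for scales, PDFs, and the
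transfer of $K$ from Ref.~\cite{Kauth}, and 10\% for
Eq.~(\ref{eq:deltalog}) and relativistic corrections. The total is about 30\%.
These are estimates, not bounds, and they are not folded into
Eq.~(\ref{eq:limit}). The whole interval stays excluded if the signal is
lowered by 20\%. If it is lowered by 30\%, only the neighborhood of
$m=355$~GeV stays excluded.

Several omitted effects would increase the signal. The coupling at the Bohr
scale of the octet states is larger than the value used. The power-law
interpolation underestimates a luminosity that steepens with mass. The
next-to-next-to-leading order corrections to $|\Psi(0)|^2$ are large and
positive~\cite{Kauth}.

{\bf Real gluino pairs.} Their production rate is more than an order of
magnitude above $\sigma_{\rm eff}$. They do not bias the fit if their decay
products are too soft or too diffuse to form the two leading jets, or if they
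give a dijet spectrum that the background function can absorb. A decay that
concentrated events in a hump somewhat below $2m$ could raise the fitted
background and reduce the signal. Equation~(\ref{eq:limit}) does not cover that
case. Nor does it cover a gluino that decays fast enough to destroy the bound
states.

\section{Summary and Discussion\label{sec:summary}}

We have calculated the leading threshold singularity that a color-octet
Majorana fermion produces in the dijet mass spectrum. Excited states, octet
states, and interference with QCD scattering raise the signal in a resonance
search to almost four times that of the gluinonium ground state. The ground
state alone lies below every limit in Table~\ref{tab:limits}, while the full
signal lies above the limits for $300\le m\le380$~GeV.

The resulting bound, $m>380$~GeV, is fifteen times the fixed-$\as$ bound of the
global PDF analysis~\cite{Berger}. It exceeds the LHC
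bounds~\cite{Becciolini,LN} by about 80~GeV. It shares with them the neglect of
real gluinos, and it requires in addition a narrow gluino. The renormalization
scale affects the size of our signal but not its position.

Searches with the full Run-2 samples~\cite{CMSnew,ATLASnew} are more sensitive
than those used here. We have not used their numerical limits. The CMS sample
contains the 13~TeV data of Table~\ref{tab:limits} and shows an excess of about
two standard deviations at 800--850~GeV, so it could move the upper end of our
interval in either direction. The 8~TeV result is independent of it.
Fitting Eq.~(\ref{eq:N}) directly to these spectra would remove the need for a
model of the fit. An NLO calculation of the interference would reduce the main
theoretical uncertainty.

\appendix

\section{Quark-antiquark channel\label{app:qq}}

Near threshold, the gluino vacuum polarization multiplies the $s$-channel gluon
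propagator by $1+P$, with $P=-\frac34\as g_8$. The normalization follows from
the free absorptive part $\as Tv/2$, where $v$ is the gluino velocity and
$T=3/2$ for a Majorana octet. With $c=\cos\theta$ and five light final flavors,
the standard Born cross sections give
\begin{equation}
\frac{d\Delta\hat\sigma_{q\bar q}}{dc}=\frac{\pi\as^2}{2\hat s}
\left[\frac{10}{9}(1+c^2)\left(|P|^2+2\re P\right)
+\frac{4}{27}\frac{(1+c)^2}{1-c}\re P\right].
\end{equation}
The last term is the interference with $t$-channel exchange. The integral of
the bracket over $|c|<A$ is $1.409\,|P|^2+3.080\,\re P$.

The $n$th pole of $g_8$ has residue of magnitude $a_8^3/(4n^3)$. Its width into
six quark flavors is $\Gamma_n=\frac34\as^2a_8^3m/n^3$, so its half-width in $x$
is $\Gamma_n/(4m)$. Integrating across the poles gives $|P|^2\to\frac34b_8$.
For $\as=0.0918$,
\begin{equation}
\frac{d\Delta\sigma_{q\bar q}}{dx}=
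\frac{9K\as^2C_{q\bar q}}{4\pi s}\left(1.057\,b_8-0.212\,\re g_8\right).
\end{equation}
Division by ${\cal N}C_{q\bar q}/C_{gg}$ gives Eq.~(\ref{eq:Sq}).

\section{Fourier transform of the line shape\label{app:ft}}

For $|x|>a^2/8$, Eq.~(\ref{eq:g}) has the convergent expansion
\begin{equation}
g=-\omega-a\ln\omega+\sum_{n\ge2}\frac{\zeta(n)\,a^n}{(2\omega)^{n-1}}
+\mbox{const}.
\end{equation}
The Laplace transform $h(\beta)=\int dx\,e^{-\beta x}\im g$ is an integral of
$g$ along a contour around the spectrum. The contour can be kept within
$|x|>a^2/8$. Hankel's formula maps $(-x)^{-\nu}$ to
$\pi\beta^{\nu-1}/\Gamma(\nu)$, and hence
\begin{equation}
h(\beta)=\frac{\pi\sqrt8}{\beta^{3/2}}\sum_{n\ge0}c_n
\left(a\sqrt{\beta/8}\right)^n,\qquad
c_n=\frac{\zeta(n)}{\Gamma\!\left(\frac{n-1}2\right)},
\end{equation}
with $c_0=1/(4\sqrt\pi)$ and the limiting value $c_1=1/2$. This is the known
Coulomb density matrix at the origin~\cite{Pollock}.

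Since $g$ is analytic in the upper half plane, $\int dx\,e^{ikx}g=0$ for $k>0$.
Therefore
\begin{equation}
\int dx\,e^{ikx}\re g=-ih(-ik)=\frac{\pi\sqrt8}{k^{3/2}}
\sum_{n\ge0}c_n\left(a\sqrt{k/8}\right)^ne^{i(1-n)\pi/4}.
\label{eq:ft}
\end{equation}
Put $u=a_1\sqrt{k/8}$, so that $e^{-ikx_1}=e^{iu^2}$. The products
$w_r\kappa_r$ equal $\kappa_1$, $\kappa_1$, and $-\kappa_1$.
Equations~(\ref{eq:b}) and (\ref{eq:ft}) give
\begin{align}
F_g(k)={}&\frac{\pi a_1^3}{4}\,e^{iu^2}\sum_{n\ge1}\frac1{n^3}
\left[e^{-iu^2/n^2}+\tfrac14e^{-iu^2/(4n^2)}\right]\nonumber\\
&+\frac{\pi\sqrt8\,\kappa_1}{k^{3/2}}\,e^{iu^2}\sum_{n\ge0}
c_n\left[1+2^{-n}-(-3)^{-n}\right]u^ne^{i(1-n)\pi/4}.
\end{align}

For example, $u=0.379$ at $k=10$. The terms of the second sum have moduli
0.1411, 0.3474, 0.1518, 0.0761, 0.0265, 0.0084, 0.0023, 0.0006, and so on.
They add up to $0.526-0.100i$. The prefactor is $0.177\,e^{0.144i}$, which gives
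$0.095-0.004i$. The first line gives $0.046+0.002i$. At the same $k$, the
transforms of $b_8$ and $\re g_8$ in $\xi$ have real parts 0.00457 and 0.0576.
Equation~(\ref{eq:Sq}) then gives $\re F_q=-0.0064$.

\section{Response to a logarithm\label{app:fit}}

Let $z=\lambda\ln(m_{jj}/m_{\min})$ with $\lambda=5$, so that the background is
proportional to $e^{-z}$. For fractional distortions of the spectrum, the
least-squares metric is $\langle f,g\rangle=\int_0^\infty dz\,e^{-z}fg$. The
Laguerre polynomials $L_0,\dots,L_{p-1}$ are an orthonormal basis for the
variations of the background.

The gluon luminosity falls with nearly the same power as the background. The
fractional distortion is therefore proportional to the line shape convolved
with a Gaussian of width $\epsilon=\lambda\delta=0.5$. The template is that
Gaussian, centered at $z_0$. We neglect its part below $z=0$ and put
$E=e^{-z_0+\epsilon^2/2}$. Equation~(\ref{eq:lin}) becomes
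\begin{equation}
Q=\frac1{\pi\lambda}\,
\frac{\Lambda-\sum_{n<p}\tau_nh_n}{T_0-E\sum_{n<p}\tau_n^2},\qquad
T_0=\frac{e^{-\epsilon^2/4}}{2\sqrt\pi\,\epsilon}=0.530 .
\label{eq:Q}
\end{equation}
Writing $\langle\cdot\rangle_{\mu,V}$ for a Gaussian average with mean $\mu$ and
variance $V$, the other quantities are
\begin{equation}
\Lambda=\langle-\ln|z|\rangle_{-\epsilon^2,\,2\epsilon^2}=0.921,\qquad
\tau_n=\langle L_n\rangle_{z_0-\epsilon^2,\,\epsilon^2},\qquad
h_n=\langle H_n\rangle_{z_0,\,\epsilon^2},
\end{equation}
where $H_n(z)=-\int_0^\infty dz'\,e^{-z'}L_n(z')\ln|z'-z|$.

Let $q_n(z)$ be the principal value of
$\int_0^\infty dz'\,e^{-z'}L_n(z')/(z-z')$. Integration by parts gives
$H_0=q_0-\ln z$ and $H_n=q_n-q_{n-1}$. The $q_n$ obey
\begin{equation}
q_0=e^{-z}\mathrm{Ei}(z),\quad q_1=(1-z)q_0+1,\quad
(n+1)q_{n+1}=(2n+1-z)q_n-nq_{n-1}.
\end{equation}
We evaluate $h_n$ with weights $(\frac18,\frac34,\frac18)$ at
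$(z_0-1,z_0,z_0+1)$, a rule that is exact for cubic polynomials. The inputs are
$q_0=0.6972$, 0.6705, 0.4946, and 0.3596 at $z=1$, 2, 3, and 4. The results are
\begin{equation}
\begin{array}{cc|rrrrr}
 & & n=0 & 1 & 2 & 3 & 4\\ \hline
z_0=2,\ E=0.1534 & \tau_n & 1 & -0.750 & -0.844 & -0.393 & 0.080\\
 & h_n & -0.005 & -0.278 & -0.451 & -0.212 & -0.003\\ \hline
z_0=3,\ E=0.0564 & \tau_n & 1 & -1.750 & -0.594 & 0.659 & 1.061\\
 & h_n & -0.584 & -0.460 & -0.264 & 0.047 & 0.156
\end{array}
\end{equation}
Substitution in Eq.~(\ref{eq:Q}) gives Eq.~(\ref{eq:Qtab}).

\begin{thebibliography}{99}

\bibitem{Berger} E.~L.~Berger, M.~Guzzi, H.-L.~Lai, P.~M.~Nadolsky, and
F.~I.~Olness, Phys. Rev. D {\bf 82}, 114023 (2010), arXiv:1010.4315.

\bibitem{KS} D.~E.~Kaplan and M.~D.~Schwartz, Phys. Rev. Lett. {\bf 101},
022002 (2008), arXiv:0804.2477.

\bibitem{Becciolini} D.~Becciolini, M.~Gillioz, M.~Nardecchia, F.~Sannino, and
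M.~Spannowsky, Phys. Rev. D {\bf 91}, 015010 (2015), arXiv:1403.7411.

\bibitem{LN} J.~Llorente and B.~P.~Nachman, Nucl. Phys. B {\bf 936}, 106
(2018), arXiv:1807.00894.

\bibitem{early} W.-Y.~Keung and A.~Khare, Phys. Rev. D {\bf 29}, 2657 (1984);
J.~H.~K\"uhn and S.~Ono, Phys. Lett. B {\bf 142}, 436 (1984);
T.~Goldman and H.~E.~Haber, Physica D {\bf 15}, 181 (1985).

\bibitem{Chikovani} E.~Chikovani, V.~Kartvelishvili, R.~Shanidze, and G.~Shaw,
Phys. Rev. D {\bf 53}, 6653 (1996), hep-ph/9602249.

\bibitem{Kats} Y.~Kats and M.~D.~Schwartz, JHEP {\bf 04} (2010) 016;
Y.~Kats and M.~J.~Strassler, JHEP {\bf 11} (2012) 097, arXiv:1204.1119.

\bibitem{Kauth} M.~R.~Kauth, J.~H.~K\"uhn, P.~Marquard, and M.~Steinhauser,
Nucl. Phys. B {\bf 831}, 285 (2010), arXiv:0910.2612.

\bibitem{Davoli} A.~Davoli, A.~De Simone, T.~Jacques, and A.~Morandini,
arXiv:1803.02861, Appendix A.

\bibitem{EllisRoss} J.~Ellis and D.~A.~Ross, Phys. Lett. B {\bf 383}, 187
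(1996).

\bibitem{Martin} S.~P.~Martin, Phys. Rev. D {\bf 94}, 035003 (2016);
P.~N.~Bhattiprolu and S.~P.~Martin, Phys. Rev. D {\bf 102}, 015016 (2020).

\bibitem{Chway} D.~Chway, R.~Derm\'{\i}\v{s}ek, T.~H.~Jung, and H.~D.~Kim,
Phys. Rev. Lett. {\bf 117}, 061801 (2016), arXiv:1512.08221.

\bibitem{Green} V.~S.~Fadin and V.~A.~Khoze, JETP Lett. {\bf 46}, 525 (1987);
M.~J.~Strassler and M.~E.~Peskin, Phys. Rev. D {\bf 43}, 1500 (1991).

\bibitem{CMS8} CMS Collaboration, Phys. Rev. Lett. {\bf 117}, 031802 (2016),
arXiv:1604.08907.

\bibitem{CMS13} CMS Collaboration, CMS-PAS-EXO-16-056 (2017), auxiliary
Table~1. The analysis is published as JHEP {\bf 08} (2018) 130,
arXiv:1806.00843.

\bibitem{Franceschini} R.~Franceschini {\it et al.}, JHEP {\bf 03} (2016) 144,
arXiv:1512.04933.

\bibitem{CMSnew} CMS Collaboration, JHEP {\bf 04} (2026) 133, arXiv:2510.21641.

\bibitem{ATLASnew} ATLAS Collaboration, Phys. Rev. D {\bf 112}, 092015 (2025),
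arXiv:2509.01219.

\bibitem{Pollock} E.~L.~Pollock, Comput. Phys. Commun. {\bf 52}, 49 (1988).

\end{thebibliography}

\end{document}
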